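\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=2.8cm,right=2.8cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\title[Non-uniqueness for a coupled Schr\"odinger system]{Non-uniqueness in the Cauchy problem for a coupled Schr\"odinger system with prescribed masses}
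\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cauchy problem for
$$
\begin{cases}
-i\partial_t\Phi_1=\Delta\Phi_1+\mu_1|\Phi_1|^{p-2}\Phi_1+\beta r_1|\Phi_1|^{r_1-2}\Phi_1|\Phi_2|^{r_2},\\
-i\partial_t\Phi_2=\Delta\Phi_2+\mu_2|\Phi_2|^{q-2}\Phi_2+\beta r_2|\Phi_1|^{r_1}|\Phi_2|^{r_2-2}\Phi_2
\end{cases}
$$
in $\R^N$, where $1\le N\le4$, $\mu_1,\mu_2,\beta>0$, $r_1,r_2>1$ and $2<p,q,r_1+r_2<2^*$. We prove that $H^1$ solutions are determined by their initial data if and only if $r_1,r_2\ge2$. When one of these exponents is below $2$, a dense set of radial data with any prescribed masses gives rise to two different solutions. Both are continuous in $H^2$ and conserve the masses and the energy, and no choice of solutions depends continuously on the data. This gives a negative answer to a well-posedness question raised by Gou and Jeanjean. In particular it applies to the range $N=3,4$, $r_1,r_2\in(1,2)$, in which normalized ground states are known to exist for all masses and all $\beta>0$.
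\end{abstract}

\maketitle

\section{Introduction}

Two-component condensates and pairs of incoherent light beams are commonly described by coupled nonlinear Schr\"odinger equations, see \cite{AA,Esry}. The standard model with power nonlinearities reads
\begin{equation}\label{eq:sys}
\begin{cases}
-i\partial_t\Phi_1=\Delta\Phi_1+\mu_1|\Phi_1|^{p-2}\Phi_1+\beta r_1|\Phi_1|^{r_1-2}\Phi_1|\Phi_2|^{r_2},\\
-i\partial_t\Phi_2=\Delta\Phi_2+\mu_2|\Phi_2|^{q-2}\Phi_2+\beta r_2|\Phi_1|^{r_1}|\Phi_2|^{r_2-2}\Phi_2,
\end{cases}
\end{equation}
where $x\in\R^N$ and $r_1,r_2>1$. Its invariants are the two masses $\|\Phi_j\|_2^2$ and the energy
$$
J[u,v]=\frac12\big(\|\nabla u\|_2^2+\|\nabla v\|_2^2\big)-\frac{\mu_1}{p}\|u\|_p^p-\frac{\mu_2}{q}\|v\|_q^q-\beta\int_{\R^N}|u|^{r_1}|v|^{r_2}\dd x .
$$
The evolution thus takes place on a set $S_a\times S_b$, where
$$S_a:=\{u\in H^1(\R^N,\C):\|u\|_2^2=a\}.$$
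The critical points of $J$ on this set, called normalized solutions, are the profiles of standing waves.

Much is now known about these critical points. In the mass sub-critical case, minimizers were obtained by Gou and Jeanjean \cite{GJ16}. In the mass super-critical case, Bartsch, Jeanjean and Soave \cite{BJS} found positive solutions for weak and for strong coupling. Bartsch, Zhong and Zou \cite{BZZ} enlarged the range of $\beta$ for the cubic system. Jeanjean, Zhang and Zhong \cite{JZZ} then showed that small coupling exponents are the favorable ones: if $N=3,4$, $2+\frac4N<p,q,r_1+r_2<2^*$ and $1<r_1,r_2<2$, there is a radial normalized ground state for all $a,b,\beta>0$.

To discuss the dynamics near these standing waves one needs a flow, and here the same exponents cause trouble. For $r_1,r_2\ge2$ the nonlinearity is locally Lipschitz and the classical theory \cite{Kato,Caz} applies, see also \cite{NTDS}. If $r_1<2$, the coupling is only H\"older continuous at points where $\Phi_1=0\ne\Phi_2$. Gou and Jeanjean \cite[Section 1]{GJ18} pointed out that local well-posedness is then an \emph{open problem}, and that uniqueness might be lost. The stability results of \cite{GJ16,GJ18} are accordingly stated under an assumption on the Cauchy problem.

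The lack of Lipschitz continuity does not by itself decide the question. For sublinear heat equations, a second solution grows out of the zero datum \cite{FW}. This cannot happen in \eqref{eq:sys}, since each mass is conserved. The ordinary differential equation $-i\dot z=|z|^{r-2}z$ has unique solutions for every $r>1$. So does the logarithmic Schr\"odinger equation \cite{CH}, whose nonlinearity is not Lipschitz either.

In this paper we settle the problem: uniqueness fails as soon as $\min\{r_1,r_2\}<2$. It fails for a dense set of radial data, and among solutions of class $H^2$ which conserve the masses and the energy. The first component of our data vanishes on a sphere and has opposite signs on its two sides. For $t>0$ this zero disappears, and the phase can bridge the two sides by turning in either direction. Both choices are realized by solutions.

\begin{remark}\rm
The use of forward self-similar solutions to disprove uniqueness goes back to Haraux and Weissler \cite{HW}. The plan of finding two self-similar solutions with the same datum, and then localizing them, is due to Jia and \v Sver\'ak \cite{JS}, see also \cite{ABC}. We follow this plan, and the spectral splitting of Section \ref{sec:lin} is in the spirit of these works. We also borrow from Cazenave and Naumkin \cite{CN} the device of working with nowhere vanishing, polynomially decaying functions. Christ \cite{Christ} proved non-uniqueness for the periodic cubic equation, for generalized solutions in negative Sobolev spaces. We know of no earlier example for an energy sub-critical Schr\"odinger equation or system within the energy space.
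\end{remark}

\section{Hypotheses and statement of results}

We assume throughout that
\begin{equation}\tag{H}
1\le N\le4,\qquad \mu_1,\mu_2,\beta>0,\qquad r_1,r_2>1,\qquad 2<p,q,r_1+r_2<2^*,
\end{equation}
where $2^*=2N/(N-2)$ for $N\ge3$ and $2^*=\infty$ otherwise. We abbreviate \eqref{eq:sys} as
$$i\partial_t\Phi+\Delta\Phi+g(\Phi)=0,\qquad \Phi=(\Phi_1,\Phi_2).$$
Function spaces consist of $\C^2$-valued functions unless the context says otherwise, and are regarded as real vector spaces. For $N=1$, radial means even.

\begin{definition}
A weak solution on $[0,T]$ is a function $\Phi\in L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;H^{-1})$ which satisfies \eqref{eq:sys} in $H^{-1}$ for almost every $t$. We call it regular if $\Phi\in C([0,T];H^2)\cap C^1([0,T];L^2)$ and the two masses and the energy are constant in time.
\end{definition}

Our main result is the following.

\begin{theorem}\label{th:main}
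Assume {\rm(H)} and $\min\{r_1,r_2\}<2$, and let $a,b>0$. There is a set $\mathcal N\subset (S_a\times S_b)\cap H^2\cap C^2$ of radial functions, dense for the $H^1$ norm among the radial elements of $S_a\times S_b$, with the following property. For each $\Phi_0\in\mathcal N$ there exist $T>0$ and two regular solutions $\Phi^+,\Phi^-$ on $[0,T]$ such that
\begin{itemize}
\item[(i)] $\Phi^+(0)=\Phi^-(0)=\Phi_0$, and $\Phi^+(t)\ne\Phi^-(t)$ for all $t\in(0,T]$;
\item[(ii)] for $0<\tau<\tau'\le T$, the only weak solution on $[\tau,\tau']$ which equals $\Phi^\pm(\tau)$ at time $\tau$ is $\Phi^\pm$.
\end{itemize}
\end{theorem}

Together with the uniqueness criterion of Lemma \ref{lem:uniq}, this identifies the exact range of uniqueness.

\begin{corollary}\label{cor:iff}
Under {\rm(H)}, weak solutions of \eqref{eq:sys} are determined by their initial data if and only if $r_1\ge2$ and $r_2\ge2$. The same is true for regular solutions.
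\end{corollary}

Part (ii) shows that well-posedness cannot be restored by selecting solutions.

\begin{corollary}\label{cor:sel}
Let $\Phi_0$ and $T$ be as in Theorem \ref{th:main}, and let $0<T'<T$. Consider any map which assigns a weak solution on $[0,T']$ to every datum of $S_a\times S_b$ in an $H^2$ neighborhood of $\Phi_0$. Then this map is discontinuous at $\Phi_0$, as a map from $H^2$ to $C([0,T'];L^2)$.
\end{corollary}

The ground states of \cite{JZZ} are radial, so we also obtain at once:

\begin{corollary}
Let $N=3,4$, $2+\frac4N<p,q,r_1+r_2<2^*$ and $1<r_1,r_2<2$. For all $a,b,\beta>0$, the ground state of \cite{JZZ} is an $H^1$ limit of data in $S_a\times S_b$, each of which has two regular solutions.
\end{corollary}

\begin{remark}\rm
If $r_1<2$, our data are of class $C^k$ for every integer $k<2/(2-r_1)$. We do not know whether uniqueness can fail for $C^\infty$ data. The construction uses $\beta>0$ and radial symmetry.
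\end{remark}

We now outline the proof. By symmetry we may assume that $r:=r_1<2$, and we set
\begin{equation}\label{eq:exp}
\alpha:=\frac2{2-r}>2,\qquad \sigma:=\frac\alpha2+\frac14>\frac54,\qquad \nu:=\frac\alpha2+i\omega,
\end{equation}
where $\omega>0$ is to be chosen. Suppose that $\Phi_1(0)$ vanishes on the sphere $|x|=R$ while $\Phi_2(0)$ does not, and let $\xi=|x|-R$. For small $t$ and $\xi$, the first equation reduces, after normalization, to
\begin{equation}\label{eq:model}
i\partial_t\varphi+\partial_\xi^2\varphi+|\varphi|^{r-2}\varphi=0 .
\end{equation}
This equation has self-similar solutions $\varphi=t^\nu U(\xi/\sqrt t)$. For $\omega$ large we find one with no zeros for $t>0$ whose initial value is the odd function $L\sgn(\xi)|\xi|^{2\nu}$. Then $-\varphi(t,-\xi)$ is a second solution with the same initial value.

Each of these two profiles is inserted into an approximate solution of \eqref{eq:sys}. The two approximate solutions differ by about $t^\sigma$ in $L^2$, so we must correct them by terms of size $o(t^\sigma)$. Gronwall's lemma does not suffice, because the linearized equation has a potential of size $C/t$ with $C$ large. However, this potential is concentrated near the sphere, and local smoothing shows that only finitely many modes grow faster than $t^\sigma$. We integrate these modes backward in time and all the others forward. A weighted $L^\infty$ bound keeps the solution away from the set where $g$ is singular.

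Section \ref{sec:prelim} contains the uniqueness criterion and the smoothing estimate. The profiles are constructed in Section \ref{sec:profile} and the approximate solutions in Section \ref{sec:approx}. Section \ref{sec:lin} deals with the linearized equation. In Section \ref{sec:proof} we solve the nonlinear problem and prove Theorem \ref{th:main} and its corollaries.

\section{Some preliminaries}\label{sec:prelim}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $t$ and $x$, and $A\approx B$ if $A\lesssim B\lesssim A$. We denote by $D^k$ any spatial derivative of order $k$, and $\jx=(1+|x|^2)^{1/2}$.

\begin{lemma}\label{lem:uniq}
Let $\Phi$ be a weak solution on $[0,T]$. Suppose that, for each $j$ with $r_j<2$,
$$V_j:=|\Phi_j|^{r_j-2}|\Phi_{3-j}|^{r_{3-j}}\in L^1(0,T;L^\infty),$$
where $V_j:=0$ if $\Phi_{3-j}=0$. Then no other weak solution has the same initial datum.
\end{lemma}

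\begin{proof}
For $z,w\in\C$, the quantity $\big||z+w|^{s-2}(z+w)-|z|^{s-2}z\big|$ is at most $C|z|^{s-2}|w|$ if $1<s<2$, and at most $C(|z|+|w|)^{s-2}|w|$ if $s\ge2$. Moreover $z\mapsto|z|^s$ is locally Lipschitz for $s>1$. Let $d=\max\{p,q,r_1+r_2\}$ and $V=1+\sum_{r_j<2}V_j$. If $\Phi+w$ is a second weak solution, then
$$|g(\Phi+w)-g(\Phi)|\lesssim V|w|+(|\Phi|+|w|)^{d-2}|w| .$$
Let $(m,d)$ be a Strichartz admissible pair. Then $m>2$, because $d<2^*$. On an interval $I$ at whose left end $w=0$, the Strichartz estimates \cite[Section 2.3]{Caz} give
$$\|w\|_{L^\infty_IL^2\cap L^m_IL^d}\lesssim\|V\|_{L^1_IL^\infty}\|w\|_{L_I^\infty L^2}+|I|^{1-\frac2m}\big\||\Phi|+|w|\big\|_{L^\infty_IL^d}^{d-2}\|w\|_{L^m_IL^d}.$$
Hence $w=0$ on $I$ if $|I|$ is small, and we iterate.
\end{proof}

Fix $R>0$ and set $\xi=|x|-R$ and $\Sigma=\{\xi=0\}$. We shall use the notation
\begin{gather*}
\eta_0:=\min\Big\{1,\ \frac{N+1}4\big(\min\{p,q,r_1+r_2\}-2\big)\Big\},\qquad\theta:=\frac{\eta_0}8,\\
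h(x):=\min\{|\xi|,|\xi|^{\eta_0}\},\qquad H(t,x):=\big(t+h(x)^2\big)^{1/2},\qquad \|f\|_{s,t}:=\|(1-t\Delta)^{s/2}f\|_2 .
\end{gather*}
The next lemma is a form of the local smoothing effect \cite{CS}.

\begin{lemma}\label{lem:smooth}
Let $0<t\le1$ and $H=H(t,\cdot)$. For $\kappa\ge1$, let $P_\kappa$ be the projection on the frequencies larger than $\kappa/\sqrt t$.
\begin{itemize}
\item[(i)] If $f$ is radial, $\Lambda\ge1$ and $I$ is an interval with $|I|\le\Lambda t$, then
$$\int_I\|tH^{-2}e^{is\Delta}P_\kappa f\|_2^2\dd s\le C_\Lambda\, t\,\kappa^{-4\theta}\|f\|_2^2 .$$
\item[(ii)] If $F(s)$ is radial and $I=[t,2t]$, then
$$\Big\|\int_Ie^{-is\Delta}F(s)\dd s\Big\|_{\theta,t}\lesssim t^{-1/2}\|H^2F\|_{L^2(I\times\R^N)} .$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\rho=|x|$ we have
$$e^{is\Delta}P_\kappa f(\rho)=\int_{\kappa/\sqrt t}^\infty e^{-isk^2}j_N(k\rho)\hat f(k)k^{N-1}\dd k,$$
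where the Bessel kernel satisfies $|j_N(z)|\lesssim z^{-(N-1)/2}$. Plancherel's theorem in $s$ gives
$$\rho^{N-1}\int_\R|e^{is\Delta}P_\kappa f(\rho)|^2\dd s\lesssim\frac{\sqrt t}\kappa\|f\|_2^2 .$$
The radii for which $h\le\sqrt t\,\kappa^{\eta_0/2}$ form a set of length $\lesssim\sqrt{t\kappa}$. As $tH^{-2}\le1$, they contribute at most $Ct\kappa^{-1/2}\|f\|_2^2$. For the other radii $tH^{-2}\le\kappa^{-\eta_0}$, and the contribution is at most $|I|\kappa^{-2\eta_0}\|f\|_2^2$.

(ii) By duality, (i) bounds the $L^2$ norm of $P_\kappa\int_Ie^{-is\Delta}F\dd s$ by $C\kappa^{-2\theta}t^{-1/2}\|H^2F\|_{L^2(I\times\R^N)}$. Multiply by $\kappa^\theta$ and sum over dyadic $\kappa$. The frequencies below $1/\sqrt t$ are estimated using only $H^2\ge t$.
\end{proof}

\section{Two self-similar solutions with the same datum}\label{sec:profile}

The function $t^\nu U(\xi/\sqrt t)$ solves \eqref{eq:model} if and only if
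\begin{equation}\label{eq:U}
U''-\frac i2yU'+i\nu U+|U|^{r-2}U=0,\qquad y\in\R .
\end{equation}

\begin{proposition}\label{prop:U}
There exist $\omega>0$, $L\in\C\setminus\{0\}$ and a nowhere vanishing solution $U$ of \eqref{eq:U} such that $|y|^{-2\nu}U(y)\to\pm L$ as $y\to\pm\infty$.
\end{proposition}

Set $\eps=1/\omega$ and $U(y)=\omega^{-\alpha/2}e^{iy^2/8}\Psi(\sqrt\omega\,y)$. Then \eqref{eq:U} becomes
\begin{equation}\label{eq:Psi}
\Psi''+\Big(\frac{\eps^2z^2}{16}-1+i\eps\sigma\Big)\Psi+|\Psi|^{r-2}\Psi=0,\qquad z\in\R .
\end{equation}
We begin with the case $\eps=0$.

\begin{lemma}\label{lem:limit}
There is a family of nowhere vanishing solutions $\Psi^0$ of \eqref{eq:Psi} with $\eps=0$, depending continuously on $(\tau,\lambda)$ in a rectangle $\mathcal P=[-1,1]\times[\lambda_0,\lambda_1]$, with the following properties. As $z\to\pm\infty$, uniformly on $\mathcal P$,
$$\Psi^0/\cosh z\to\ell^0_\pm\ne0,\qquad(\Psi^0/\cosh z)'\to0 .$$
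Moreover $-\ell_+^0/\ell_-^0=e^{2\tau+i\vartheta(\lambda)}$, where $\vartheta$ is continuous, $|\vartheta|\le1$, $\vartheta(\lambda_0)=1$ and $\vartheta(\lambda_1)=-1$.
\end{lemma}

\begin{proof}
Fix $j>0$ so small that $f(\varrho):=\varrho-\varrho^{r-1}+j^2\varrho^{-3}$ is negative at $\varrho=\frac12$. Let $\varrho_*\in(\frac12,1)$ be the largest zero of $f$. For $\lambda>\varrho_*$, solve
$$\varrho''=f(\varrho),\quad\varrho(0)=\lambda,\quad\varrho'(0)=0,\qquad\phi'=j\varrho^{-2},\quad\phi(0)=0 .$$
Then $\Psi_\lambda=\varrho e^{i\phi}$ solves \eqref{eq:Psi} with $\eps=0$, and $\Psi_\lambda(-z)=\overline{\Psi_\lambda(z)}$.

Given $\bar\lambda>\varrho_*$, there is $c>0$ such that $f(\varrho)\ge c^2\varrho$ for $\varrho\ge\bar\lambda$. Hence $\varrho(z)\ge\lambda\cosh cz$ for all $\lambda\ge\bar\lambda$. The total phase $\Theta(\lambda)=j\int_\R\varrho^{-2}$ is therefore continuous, and it tends to $0$ as $\lambda\to\infty$. As $\lambda\downarrow\varrho_*$ we have $\varrho\to\varrho_*$ locally uniformly, so $\Theta\to\infty$. We can thus choose $\lambda_0<\lambda_1$ such that $\vartheta:=\Theta-\pi$ has the stated properties.

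Finally, $\Psi_\lambda''=(1-\varrho^{r-2})\Psi_\lambda$, and $\varrho^{r-2}$ decays exponentially, uniformly for $\lambda\in[\lambda_0,\lambda_1]$. By variation of constants, $\Psi_\lambda/\cosh z$ converges uniformly as $z\to\pm\infty$ and its derivative tends to zero. The limits are not zero, since otherwise $\Psi_\lambda$ would decay. They are complex conjugate, and their quotient is $e^{i\Theta}$. We take $\Psi^0=\Psi_\lambda(\cdot+\tau)$.
\end{proof}

For $\eps>0$ the role of $\cosh z$ is played by the even solution $Y$ of
\begin{equation}\label{eq:Y}
Y''+\Big(\frac{\eps^2z^2}{16}-1+i\eps\sigma\Big)Y=0,\qquad Y(0)=1,\quad Y'(0)=0 .
\end{equation}
Let $m(z)=\int_0^z|Y|^2$. Every solution $X$ of the differential equation in \eqref{eq:Y} satisfies $\im(\overline XX')'=-\eps\sigma|X|^2$. Hence $\im(\overline YY')=-\eps\sigma m$, and $Y$ has no zeros. We define
$$I(s):=\sup_{z\ge s}\Big|\int_s^zY^{-2}\Big| .$$

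\begin{lemma}\label{lem:Y}
For small $\eps>0$ we have $I(s)\le3|Y(s)|^{-2}$ on $[0,1/\eps]$, and $I(s)\to0$ as $s\to\infty$. Moreover
$$\lim_{z_0\to\infty}\ \limsup_{\eps\to0}\int_{z_0}^\infty|Y|^rI\dd s=0 .$$
\end{lemma}

\begin{proof}
\emph{Step 1.} For $0<s<z$, the solution $X(x)=Y(x)\int_x^zY^{-2}$ vanishes at $z$. Therefore $\im(\overline XX')(s)>0$. At the point $s$ we have $X'/X=Y'/Y-(Y^2\int_s^zY^{-2})^{-1}$. Taking imaginary parts, we obtain
\begin{equation}\label{eq:weyl}
I(s)\le\frac1{\eps\sigma m(s)} .
\end{equation}

\emph{Step 2.} On $[0,2/\eps]$ we have $|Y|''\ge(1-\eps^2z^2/16)|Y|\ge\frac14|Y|$, and so $|Y|'\ge0$. Consequently
$$|Y(z)|\ge|Y(s)|\cosh\frac{z-s}2\qquad\text{for }0\le s\le z\le2/\eps .$$
For $s\le1/\eps$ this gives $\int_s^{2/\eps}|Y|^{-2}\le2|Y(s)|^{-2}$ and $m(2/\eps)\ge|Y(s)|^2/\eps$. Using \eqref{eq:weyl} at $2/\eps$, we get $I(s)\le3|Y(s)|^{-2}$. It follows that
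\begin{equation}\label{eq:near}
|Y(s)|^rI(s)\le6e^{-(2-r)s/2}\quad\text{on }[0,1/\eps],\qquad m(1/\eps)\gtrsim e^{1/\eps}.
\end{equation}

\emph{Step 3.} We claim that, with a constant independent of $\eps$,
\begin{equation}\label{eq:mgrow}
m(z)\gtrsim(\sqrt\eps\,z)^{2\alpha}\qquad\text{for }z\ge1/\eps .
\end{equation}
For $y>0$ let
\begin{equation}\label{eq:Z}
Z(y):=e^{iy^2/8}\int_0^\infty e^{-ys/2-is^2/4}s^{2\nu}\dd s .
\end{equation}
The integral of $\frac{\mathrm d}{\mathrm ds}(s^{2\nu+1}e^{-ys/2-is^2/4})$ over $(0,\infty)$ vanishes, and this says that
$$Z''+(y^2/16-\omega+i\sigma)Z=0 .$$
The function $\hat Y(y)=Y(\sqrt\omega\,y)$ solves the same equation. For $y\ge1$ we have $|Z|\lesssim y^{-\alpha-1}$ and $|Z'|\lesssim y^{-\alpha}$, uniformly in $\omega$. Rotating the path of integration to $e^{-i\pi/4}\R_+$, we extend $Z$ to $y=0$ and find
$$|Z'(0)|=2^\alpha e^{\pi\omega/2}|\Gamma(\nu+1)| .$$
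By Stirling's formula this is at least $1$ for large $\omega$. Now multiply the Wronskian identity $\hat YZ'-\hat Y'Z=Z'(0)$ by a translate $\chi$ of a fixed bump function with integral one, supported in $[y-1,y]$. For $y\ge2$ we get
$$1\le\Big|\int\hat Y(2\chi Z'+\chi'Z)\Big|\lesssim y^{-\alpha}\Big(\int_0^y|\hat Y|^2\Big)^{1/2}\le y^{-\alpha}m(\sqrt\omega\,y)^{1/2}.$$
This proves \eqref{eq:mgrow}. In particular $I(s)\to0$, by \eqref{eq:weyl}.

\emph{Step 4.} Let $\eta=(2-r)/(2r)$. By \eqref{eq:weyl} and Young's inequality,
$$\eps\sigma|Y|^rI\le\frac{(m')^{r/2}}m=\big(m'm^{-1-\eta}\big)^{r/2}\big(m^{-1/2}\big)^{1-r/2}\le m'm^{-1-\eta}+m^{-1/2}.$$
For $z\ge1/\eps$, \eqref{eq:near} and \eqref{eq:mgrow} give $m^{-1/2}\lesssim e^{-1/(4\eps)}(\sqrt\eps\,z)^{-\alpha/2}$. Since $\alpha>2$, we conclude that $\int_{1/\eps}^\infty|Y|^rI\to0$ as $\eps\to0$. Together with \eqref{eq:near}, this finishes the proof.
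\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:U}]
For $(\tau,\lambda)\in\mathcal P$, let $\Psi^\eps$ solve \eqref{eq:Psi} with the same Cauchy data at $z=0$ as $\Psi^0$. Put $\psi=\Psi^\eps/Y$. As $\eps\to0$, $\psi\to\Psi^0/\cosh z$ in $C^1$ on every bounded interval, uniformly on $\mathcal P$. Since $(Y^2\psi')'=-Y^2|Y|^{r-2}|\psi|^{r-2}\psi$, we have for $z\ge z_0$
\begin{multline}\label{eq:volt}
\psi(z)=\psi(z_0)+Y(z_0)^2\psi'(z_0)\int_{z_0}^zY^{-2}\\
-\int_{z_0}^z\Big(\int_s^zY^{-2}\Big)\big(Y^2|Y|^{r-2}|\psi|^{r-2}\psi\big)(s)\dd s .
\end{multline}
For $z_0\le1/\eps$, Lemma \ref{lem:Y} yields
$$|\psi(z)-\psi(z_0)|\le3|\psi'(z_0)|+\sup_{[z_0,z]}|\psi|^{r-1}\int_{z_0}^\infty|Y|^rI .$$
Let $0<\eta<\frac12\min_{\mathcal P}|\ell^0_\pm|$. Choose first $z_0$ large and then $\eps$ small. A continuity argument shows that $\psi$ exists on $[z_0,\infty)$ and satisfies $|\psi-\ell_+^0|\le\eta$ there. The same argument applies on $(-\infty,-z_0]$. Thus $\Psi^\eps$ is global and has no zeros.

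By dominated convergence in \eqref{eq:volt}, the limits $\ell_\pm^\eps=\psi(\pm\infty)$ exist and are continuous on $\mathcal P$. We have also shown that $\ell^\eps_\pm\to\ell^0_\pm$ uniformly. So the principal logarithm of $-\ell_+^\eps/\ell_-^\eps$ converges uniformly to $2\tau+i\vartheta(\lambda)$. By the Poincar\'e--Miranda theorem it vanishes at some point of $\mathcal P$ if $\eps$ is small. At this point $\ell_+^\eps=-\ell_-^\eps\ne0$.

It remains to note that $U_1(y):=e^{iy^2/8}Y(\sqrt\omega\,y)$ is Kummer's function $M(-\nu,\frac12,\frac i4y^2)$. By \cite[\S13.7]{NIST}, as $|y|\to\infty$,
\begin{equation}\label{eq:kummer}
|y|^{-2\nu}U_1(y)\to\frac{\Gamma(\frac12)(-i/4)^\nu}{\Gamma(\frac12+\nu)}\ne0,\qquad U_1'(y)=O(|y|^{\alpha-1}).
\end{equation}
Hence $U(y)=\omega^{-\alpha/2}U_1(y)\psi(\sqrt\omega\,y)$ has the required properties.
\end{proof}

From now on $\omega$ and $L$ are fixed. The two functions
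\begin{equation}\label{eq:Upm}
U^+(y):=U(y),\qquad U^-(y):=-U(-y)
\end{equation}
both satisfy Proposition \ref{prop:U} with the same $L$, and $U^-(0)=-U^+(0)\ne0$. In what follows $U$ denotes either of them.

Equation \eqref{eq:model} has a unique formal power series solution $\sum_nt^nc_n\sgn(\xi)|\xi|^{2\nu-2n}$ with $c_0=L$. We set $U_{[n]}(y)=\sum_{l\le n}c_l\sgn(y)|y|^{2\nu-2l}$.

\begin{lemma}\label{lem:exp}
If $n\ge\alpha+1$, then $|D^k(U-U_{[n]})|\lesssim|y|^{k-\alpha-1}$ for $|y|\ge1$ and $k\le4$. In particular $|U|\approx\jy^\alpha$, $|D^kU|\lesssim\jy^{\alpha-k}$ for $k\le2$, and $|D^kU|\lesssim\jy^\alpha$ for $k\le4$.
\end{lemma}

\begin{proof}
It suffices to consider large $y>0$. The function $U_{[n]}$ solves \eqref{eq:U} up to an error whose $k$-th derivative is $O(y^{\alpha-2n-2-k})$. The difference $W=U-U_{[n]}$ is $o(y^\alpha)$, and $\alpha(r-2)=-2$. Hence
$$W''-\frac i2yW'+i\nu W=F,\qquad|F|\lesssim y^{-2}|W|+y^{-\alpha-3}.$$
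The homogeneous equation has the solutions $U_1$ and $U_2=e^{iy^2/8}Z$, see \eqref{eq:kummer} and \eqref{eq:Z}. Their Wronskian is $w_0e^{iy^2/4}$ with $w_0\ne0$. Since $W=o(y^\alpha)$, there is a constant $c$ such that
$$w_0W=U_1\int_y^\infty U_2Fe^{-is^2/4}\dd s+U_2\Big(c+\int_1^yU_1Fe^{-is^2/4}\dd s\Big).$$
Thus a bound $W=O(y^e)$, with $-\alpha\le e\le\alpha$, improves to $W=O(y^{e-1})$. After finitely many steps we reach $W=O(y^{-\alpha-1})$. Differentiating the formula gives $W'=O(y^{-\alpha})$. The higher derivatives are estimated by differentiating the equation, and each of them costs a factor $y$.
\end{proof}

\section{An approximate solution}\label{sec:approx}

\begin{definition}\label{def:adm}
A radial function $\Phi_0=(u_0,v_0)$ is admissible if, for some $R>0$,
\begin{itemize}
\item[(D1)] $u_0$ and $v_0$ are smooth and have no zeros in $\R^N\setminus\Sigma$;
\item[(D2)] near $\Sigma$, $v_0$ equals a constant $v_*\ne0$ and $u_0=c_*L\sgn(\xi)|\xi|^{2\nu}$, where $c_*=(\beta r_1|v_*|^{r_2})^{\alpha/2}$;
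\item[(D3)] for large $|x|$, $u_0$ and $v_0$ are constant multiples of $|x|^{-(N+1)/2}$.
\end{itemize}
\end{definition}

Such a function belongs to $H^2\cap C^2$, because $\alpha>2$. We fix one, and we define near $\Sigma$
$$\Phi^{\inn}(t,x):=\Big(c_*t^\nu U\big(\xi/\sqrt t\big),\ v_*e^{i\mu_2|v_*|^{q-2}t}\Big).$$
By the choice of $c_*$, its components satisfy
\begin{equation}\label{eq:in}
\begin{aligned}
&i\partial_t\Phi_1^\inn+\partial_\xi^2\Phi_1^\inn+\beta r_1|\Phi_2^\inn|^{r_2}|\Phi_1^\inn|^{r-2}\Phi_1^\inn=0,\\
&i\partial_t\Phi_2^\inn+\mu_2|\Phi_2^\inn|^{q-2}\Phi_2^\inn=0 .
\end{aligned}
\end{equation}
We write $\cE(\Phi):=i\partial_t\Phi+\Delta\Phi+g(\Phi)$, and we set $\delta:=\frac{\alpha-2}{4\alpha+4}>0$.

\begin{lemma}\label{lem:A}
For small $t>0$ there is a smooth radial function $A=(A_1,A_2)$ of $(t,x)$ such that
\begin{itemize}
\item[(i)] $A=\Phi^\inn$ for $|\xi|\le t^{\frac12-\frac1{4\alpha+4}}$;
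\item[(ii)] $|A_1|\approx\min\{H,1\}^\alpha\jx^{-\frac{N+1}2}$, $|A_2|\approx\jx^{-\frac{N+1}2}$, and $|D^kA_j|\lesssim t^{-k/2}|A_j|$ for $k\le2$;
\item[(iii)] $t\mapsto A(t)$ is continuous in $H^2$, and $A(t)\to\Phi_0$ in $H^2$ as $t\to0$;
\item[(iv)] $\|\cE(A)\|_{5/2,t}+\|\jx^2\cE(A)\|_2\lesssim t^{\sigma+\delta-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K=t^{-1/(4\alpha+4)}$ and $\varrho=K\sqrt t$, so that $\sqrt t=K^{-2\alpha-2}$.

\emph{Step 1: the outer expansion.} For a positive weight $B$, let $S(B)$ be the class of smooth functions on $\R^N\setminus\Sigma$ such that $|D^kf|\le C_kBh^{-k}$ for all $k$. We have $\Phi_{0,j}\in S(|\Phi_{0,j}|)$. Each of the two terms of $g_j(\Phi_0)$ lies in $S(|\Phi_{0,j}|h^{-2})$. Near $\Sigma$ this holds because $|u_0|^{r-2}\approx\xi^{-2}$, and at infinity it holds by the choice of $\eta_0$.

Let $\sum t^n\Phi^{(n)}$ be the formal solution of \eqref{eq:sys} on $\R^N\setminus\Sigma$ with $\Phi^{(0)}=\Phi_0$. It is determined by
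\begin{equation}\label{eq:rec}
i(n+1)\Phi^{(n+1)}=-\Delta\Phi^{(n)}-g^{(n)},
\end{equation}
where $g^{(n)}$ is the coefficient of $t^n$ in $g(\Phi)$. The component $g_j^{(n)}$ is a linear combination of the terms of $g_j(\Phi_0)$, multiplied by products of quotients $\Phi_k^{(l)}/\Phi_{0,k}$ and their conjugates, with orders $l$ adding up to $n$. By induction,
$$\Phi_j^{(n)}\in S(|\Phi_{0,j}|h^{-2n}).$$
Put $\Phi^\out=\sum_{n\le n_0}t^n\Phi^{(n)}$. On $\{|\xi|\ge\varrho\}$ we have $t/h^2\lesssim K^{-2}$. There $\Phi_j^\out/\Phi_{0,j}=1+O(K^{-2})$, and Taylor's formula in $t$ gives
$$|D^k\cE(\Phi^\out)|\lesssim\jx^{-\frac{N+1}2}h^{-2-k}(t/h^2)^{n_0}.$$
We fix $n_0\ge\alpha+1$ so large that
\begin{equation}\label{eq:outres}
|(\sqrt tD)^k\cE(\Phi^\out)|\lesssim t^{\sigma+1}\jx^{-N-3}\qquad\text{for }|\xi|\ge\varrho,\ k\le3 .
\end{equation}

\emph{Step 2: matching.} Near $\Sigma$, let $\sum t^n\hat\Phi^{(n)}$ be the formal solution of the system \eqref{eq:in} with datum $\Phi_0$. Thus $\hat\Phi_1^{(n)}=c_*c_n\sgn(\xi)|\xi|^{2\nu-2n}$, and the $\hat\Phi_2^{(n)}$ are the Taylor coefficients of $\Phi_2^\inn$. We claim that, near $\Sigma$,
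\begin{equation}\label{eq:match}
\Phi^{(n)}-\hat\Phi^{(n)}\in S(|\xi|^{\alpha+1-2n}).
\end{equation}
This is clear for $n=0$. Assume it up to order $n$ and consider \eqref{eq:rec}. Three terms of \eqref{eq:sys} are absent from \eqref{eq:in}: the term $\frac{N-1}{|x|}\partial_\xi\Phi$, the self-interaction of $\Phi_1$, and the coupling in the second equation. They contribute elements of $S(|\xi|^{e-2n})$ with $e=\alpha-1$, $e=\alpha(p-1)$ and $e=\alpha r$, respectively. In the other terms, replacing one coefficient $\Phi^{(l)}$ by $\hat\Phi^{(l)}$ produces an error in $S(|\xi|^{\alpha-1-2n})$. All these classes are contained in $S(|\xi|^{\alpha+1-2(n+1)})$, which proves \eqref{eq:match}.

Let $B=\Phi^\inn-\Phi^\out$. For $\varrho\le|\xi|\le2\varrho$ and $k\le4$, Lemma \ref{lem:exp} and \eqref{eq:match} give
\begin{equation}\label{eq:B}
|(\sqrt tD)^kB|\lesssim t^{\alpha/2}K^{k-\alpha-1}+\varrho^{\alpha+1}\lesssim t^{\alpha/2}K^{k-\alpha-1}.
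\end{equation}

\emph{Step 3: gluing.} Let $\chi_0$ be a smooth cut-off function equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\chi=\chi_0(\xi/\varrho)$ and
$$A:=\chi\Phi^\inn+(1-\chi)\Phi^\out .$$
Then (i) holds, and (ii) follows from Lemma \ref{lem:exp}, Step 1 and \eqref{eq:B}. The same estimates and \eqref{eq:match} show that $|D^kA|\lesssim\jx^{-(N+1)/2}$ for $k\le2$, uniformly in $t$. So (iii) follows by dominated convergence.

To prove (iv), we write
\begin{align*}
\cE(A)={}&\chi\cE(\Phi^\inn)+(1-\chi)\cE(\Phi^\out)+(i\partial_t\chi+\Delta\chi)B+2\nabla\chi\cdot\nabla B\\
&+\chi\int_0^1\big[g'(\Phi^\out+s\chi B)-g'(\Phi^\out+sB)\big]B\dd s .
\end{align*}
The error $\cE(\Phi^\inn)$ consists of the three terms listed in Step 2. By Lemma \ref{lem:exp}, for $|\xi|\le2\varrho$ and $k\le3$,
$$|(\sqrt tD)^k\cE(\Phi^\inn)|\lesssim t^{-1/2}\varrho^\alpha=t^{\alpha/2-1}K^{-\alpha-2}.$$
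In the zone $\varrho\le|\xi|\le2\varrho$, the functions $\partial_t\chi$, $\Delta\chi$ and the bracket in the integral are $O(1/t)$, while $\nabla\chi=O(1/\varrho)$. These bounds persist after applying $(\sqrt tD)^k$, $k\le3$. Therefore, by \eqref{eq:outres} and \eqref{eq:B},
$$|(\sqrt tD)^k\cE(A)|\lesssim t^{\alpha/2-1}K^{k-\alpha-1}\qquad\text{for }|\xi|\le2\varrho,\ k\le3 .$$
This region has measure $\approx K\sqrt t$, and outside it \eqref{eq:outres} applies. Hence
$$\|\cE(A)\|_{k,t}\lesssim t^{\sigma-1}K^{k-\alpha-1/2}\quad(k\le3),\qquad\|\jx^2\cE(A)\|_2\lesssim t^{\sigma-1}K^{-\alpha-1/2}.$$
Interpolating between $k=2$ and $k=3$ gives $\|\cE(A)\|_{5/2,t}\lesssim t^{\sigma-1}K^{2-\alpha}=t^{\sigma+\delta-1}$.
\end{proof}

\section{The linearized equation}\label{sec:lin}

Let $G(t,x)=g'(A(t,x))$, a real linear map of $\C^2$. By Lemma \ref{lem:A}-(ii),
\begin{equation}\label{eq:G}
|D^kG|\lesssim t^{-k/2}H^{-2},\qquad k\le2 .
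\end{equation}
In this section we solve, in the space $L^2_{\rm rad}$ of radial functions,
\begin{equation}\label{eq:lin}
i\partial_tw+\Delta w+Gw=F,\qquad w(t)=o(t^\sigma)\ \text{ as }t\to0 .
\end{equation}

We first describe the limit problem. Let $\varphi(s,y)=s^\nu U(y/\sqrt s)$ and $g_0(z)=|z|^{r-2}z$, and put $G_\infty(s,y)(f_1,f_2)=(g_0'(\varphi(s,y))f_1,0)$. Then $|G_\infty|\lesssim(s+y^2)^{-1}$. Let $\mathcal T(s,s')$ be the propagator on $L^2(\R)$ of
\begin{equation}\label{eq:limlin}
i\partial_sf+\partial_y^2f+G_\infty f=0 .
\end{equation}
For $\Lambda>1$ we define the unitary dilation $\mathcal D_\Lambda f=\Lambda^{1/4}f(\sqrt\Lambda\,\cdot)$ and the operators
$$\cM_\Lambda=\mathcal D_\Lambda\mathcal T(\Lambda,1),\qquad\cM^0_\Lambda=\mathcal D_\Lambda e^{i(\Lambda-1)\partial_y^2}.$$
By local smoothing on the line \cite{CS}, the map $f\mapsto G_\infty e^{i(s-1)\partial_y^2}f$ is compact from $L^2(\R)$ to $L^2([1,\Lambda]\times\R)$. Duhamel's formula then shows that $\cM_\Lambda-\cM^0_\Lambda$ is compact. Since $\cM_\Lambda^0$ is unitary, the spectrum of the complexification of $\cM_\Lambda$ outside the closed unit disc consists of isolated eigenvalues of finite multiplicity.

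Let $\Lambda_0=e^{2\pi/\omega}$. As $\Lambda_0^{i\omega}=1$, equation \eqref{eq:limlin} is invariant under $(s,y)\mapsto(\Lambda_0s,\sqrt{\Lambda_0}\,y)$. Hence $\cM_{\Lambda_0^n}=(\cM_{\Lambda_0})^n$. We fix
$$\gamma\in(\sigma,\sigma+\delta)$$
such that $\cM_{\Lambda_0}$ has no eigenvalue of modulus $\Lambda_0^\gamma$. Let $\Pi$ be the spectral projection for the eigenvalues of larger modulus. It is real and has finite rank, possibly zero. We then fix $\Lambda=\Lambda_0^n$ with $n$ so large that $\cM:=\cM_\Lambda$ satisfies
\begin{equation}\label{eq:split}
3+\|\cM(1-\Pi)\|\le\tfrac12\Lambda^\gamma,\qquad\big\|(\cM|_{\operatorname{ran}\Pi})^{-1}\big\|\le\tfrac12\Lambda^{-\gamma}.
\end{equation}
We also write $\cM^0=\cM^0_\Lambda$.

Let $t_k=\Lambda^{-k}$. Denote by $T_k$ the propagator of \eqref{eq:lin} with $F=0$ from $t_k$ to $t_{k-1}$, and let $S_k=e^{i(t_{k-1}-t_k)\Delta}$. Define an isometry $Z_k:L^2_{\rm rad}\to L^2(\R)$ by
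$$(Z_kw)(y)=|\mathbb S^{N-1}|^{1/2}\,t_k^{1/4}\rho^{\frac{N-1}2}w(\rho),\qquad\rho=R+\sqrt{t_k}\,y,$$
with $Z_kw=0$ where $\rho\le0$. We have $Z_{k-1}=\mathcal D_\Lambda Z_k$, and $Z_kZ_k^*\to1$ strongly.

\begin{lemma}\label{lem:conv}
As $k\to\infty$,
\begin{itemize}
\item[(i)] $\|T_k-S_k-Z_{k-1}^*(\cM-\cM^0)Z_k\|\to0$;
\item[(ii)] $\|T_kZ_k^*f-Z_{k-1}^*\cM f\|_2\to0$ for every $f\in L^2(\R)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $G_k(s,y)=t_kG(t_ks,R+\sqrt{t_k}\,y)$ for $1\le s\le\Lambda$. By \eqref{eq:G},
\begin{equation}\label{eq:Gk}
|G_k|\lesssim(1+y^2)^{-1}+t_k .
\end{equation}
By Lemma \ref{lem:A}-(i) and $t_k^{i\omega}=1$, we have $G_k\to G_\infty$ locally uniformly. Indeed, the derivative of the coupling term of $g_1$ with respect to $\Phi_1$ gives exactly $G_\infty$, and all other terms of $G$ are bounded.

Let $w_k(t)$ solve \eqref{eq:lin} with $F=0$ on $[t_k,t_{k-1}]$, with $w_k(t_k)$ bounded in $L^2$. Then $f_k(s)=Z_kw_k(t_ks)$ is bounded in $L^\infty(1,\Lambda;L^2)$. On bounded sets of $y$ it satisfies
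$$i\partial_sf_k+\partial_y^2f_k+G_kf_k=t_k\frac{(N-1)(N-3)}{4\rho^2}f_k .$$
So $(f_k)$ is weakly equicontinuous in $s$, and its weak limits solve \eqref{eq:limlin}. Consequently, if $f_k(s)$ converges weakly for one $s$, then it converges weakly for every $s$ to the corresponding solution of \eqref{eq:limlin}. The same holds with $G$ and $G_\infty$ replaced by $0$.

(i) Let $w_k^0$ and $\phi_k$ be bounded sequences in $L^2_{\rm rad}$. Passing to a subsequence, we may assume that $Z_kw^0_k\rightharpoonup f$ and $Z_{k-1}\phi_k\rightharpoonup\phi$. Define $f_k(s)$ as above with $w_k(t_k)=w_k^0$, and let $\psi_k(s)=Z_ke^{i(s-\Lambda)t_k\Delta}\phi_k$. By Duhamel's formula,
\begin{equation}\label{eq:pair}
\langle(T_k-S_k)w_k^0,\phi_k\rangle=\int_1^\Lambda\langle iG_kf_k(s),\psi_k(s)\rangle\dd s .
\end{equation}
We know that $f_k(s)\rightharpoonup\mathcal T(s,1)f$ and $\psi_k(s)\rightharpoonup e^{i(s-\Lambda)\partial_y^2}\mathcal D_\Lambda^{-1}\phi$.

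The second convergence is strong in $L^2(\Omega)$ for every bounded rectangle $\Omega=[1,\Lambda]\times[-y_0,y_0]$. Indeed, by Lemma \ref{lem:smooth}-(i) with $t=t_k$, the part of $\psi_k$ coming from $P_\kappa\phi_k$ is $O(\kappa^{-2\theta})$ in $L^2(\Omega)$, uniformly in $k$. For fixed $\kappa$ the remaining part is bounded in $H^1(\Omega)$.

In view of \eqref{eq:Gk}, the right side of \eqref{eq:pair} therefore tends to $\langle(\cM-\cM^0)f,\phi\rangle$. By compactness, $\langle(\cM-\cM^0)Z_kw_k^0,Z_{k-1}\phi_k\rangle$ has the same limit. The two sequences were arbitrary, so (i) follows.

(ii) We have $Z_{k-1}S_kZ_k^*f\rightharpoonup\cM^0f$, and the norms are at most $\|f\|_2=\|\cM^0f\|_2$. So the convergence is strong, and $\|S_kZ_k^*f-Z_{k-1}^*\cM^0f\|_2\to0$. Now apply (i).
\end{proof}

\begin{lemma}\label{lem:L2}
Let $T=t_{k_0}$ with $k_0$ large. There is a linear map $F\mapsto w=\mathcal SF$ which produces a solution $w\in C((0,T];L^2_{\rm rad})$ of \eqref{eq:lin} with
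$$\sup_{0<t\le T}t^{-\gamma}\|w(t)\|_2\le C\sup_{0<t\le T}t^{1-\gamma}\|F(t)\|_2,$$
whenever the right side is finite. The constant $C$ does not depend on $k_0$.
\end{lemma}

\begin{proof}
Normalize the supremum on the right to be $1$. Since $|G|\lesssim1/t$, it suffices to find $w_k=w(t_k)$, $k\ge k_0$, such that $\|w_k\|_2\lesssim t_k^\gamma$ and
\begin{equation}\label{eq:disc}
w_{k-1}=T_kw_k+F_k\qquad(k>k_0).
\end{equation}
Here $F_k$ is the Duhamel integral of $F$ over $[t_k,t_{k-1}]$, and $\|F_k\|_2\lesssim t_k^\gamma$. We look for $w_k=z_k+Z_k^*e_k$, with $e_k\in\operatorname{ran}\Pi$ and $e_{k_0}=0$, where
\begin{align}
z_{k-1}&=\big(T_k-Z_{k-1}^*\cM\Pi Z_k\big)z_k+\big(T_kZ_k^*-Z_{k-1}^*\cM\big)e_k+F_k,\label{eq:z}\\
e_k&=\cM^{-1}e_{k-1}-\Pi Z_kz_k .\label{eq:e}
\end{align}
These two equations imply \eqref{eq:disc}.

Write $[z]=\sup_{k\ge k_0}t_k^{-\gamma}\|z_k\|_2$. By \eqref{eq:split}, equation \eqref{eq:e} determines $e$ linearly in terms of $z$, with $[e]\le2\|\Pi\|\,[z]$. By Lemma \ref{lem:conv}-(i),
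$$T_k-Z_{k-1}^*\cM\Pi Z_k=S_k+Z_{k-1}^*\big(\cM(1-\Pi)-\cM^0\big)Z_k+o(1).$$
For large $k$ this operator has norm at most $\frac12\Lambda^\gamma$, again by \eqref{eq:split}. By Lemma \ref{lem:conv}-(ii), the operator acting on $e_k$ in \eqref{eq:z} tends to zero in norm on the finite dimensional space $\operatorname{ran}\Pi$. So for large $k_0$ the right side of \eqref{eq:z} defines an affine contraction for the norm $[\,\cdot\,]$, with constant $\frac34$. Its fixed point gives the solution.
\end{proof}

\begin{lemma}\label{lem:reg}
Suppose that $F=F_1+F_2$ is radial and that, for $0<t\le T$,
$$t\|F_1\|_{5/2,t}+\|H^2F_2\|_2+t\|H^2\Delta F_2\|_2+t\|\jx^2F\|_2\le t^\gamma .$$
Then $w=\mathcal SF$ satisfies $\|w\|_{2+\theta,t}+\|\jx^2w\|_2\le Ct^\gamma$, with $C$ independent of $k_0$.
\end{lemma}

\begin{proof}
Since $\|Gw\|_2+\|F\|_2\lesssim t^{\gamma-1}$, we have
\begin{equation}\label{eq:duh}
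w(t)=i\sum_{l\ge1}e^{it\Delta}\int_{I_l}e^{-is\Delta}(Gw-F)(s)\dd s,\qquad I_l=[s_l,2s_l],\quad s_l=2^{-l}t .
\end{equation}
We apply Lemma \ref{lem:smooth}-(ii) to $(1-s_l\Delta)F_2$, and we recall that $\theta<\frac12$. This gives
$$\Big\|\int_{I_l}e^{-is\Delta}F\dd s\Big\|_{2+\theta,s_l}\lesssim s_l^\gamma .$$
The same lemma and \eqref{eq:G} give, for $e=0$ and $e=2$,
$$\Big\|\int_{I_l}e^{-is\Delta}Gw\dd s\Big\|_{e+\theta,s_l}\lesssim\Big(\frac1{s_l}\int_{I_l}\|w(s)\|_{e,s_l}^2\dd s\Big)^{1/2}.$$
By interpolation this holds for all $e\in[0,2]$.

Suppose that $\|w(t)\|_{e,t}\lesssim t^\gamma$ for some $e\in[0,2]$. Then the $l$-th term of \eqref{eq:duh} has $\|\cdot\|_{e+\theta,t}$ norm $\lesssim2^{l(e+\theta)/2}2^{-l\gamma}t^\gamma$. This is summable, because $\gamma>\frac54>\frac{2+\theta}2$. Starting from $e=0$, we reach $\|w\|_{2+\theta,t}\lesssim t^\gamma$ in finitely many steps. In particular $\|w\|_{H^2}\lesssim t^{\gamma-1}$.

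Next let $\psi=\jx^2/(1+|x|^2/n)$. Uniformly in $n$ we have $|\nabla\psi|^2\lesssim\psi$ and $|\Delta\psi|\lesssim1$. Integrating by parts,
$$\int_{\R^N}\psi|\nabla w|^2\lesssim\|\psi w\|_2\|\Delta w\|_2+\|w\|_2^2 .$$
By \eqref{eq:G} we also have $\|\psi Gw\|_2\lesssim t^{-1}\|w\|_2+\|\psi w\|_2$. The equation therefore gives
$$\frac{\mathrm d}{\mathrm dt}\|\psi w\|_2\lesssim\big\||\nabla\psi||\nabla w|\big\|_2+\|\psi Gw\|_2+\|\psi F\|_2\lesssim\|\psi w\|_2+t^{\gamma-1}.$$
As $\psi$ is bounded, $\|\psi w\|_2\to0$ when $t\to0$. Gronwall's lemma yields $\|\psi w\|_2\lesssim t^\gamma$, and we let $n\to\infty$.
\end{proof}

\section{The nonlinear problem and proof of Theorem \ref{th:main}}\label{sec:proof}

The main theorem will follow from the next result, applied to the two profiles \eqref{eq:Upm}.

\begin{theorem}\label{th:exist}
Let $\Phi_0$ be admissible, let $U\in\{U^+,U^-\}$, and let $A$ be given by Lemma \ref{lem:A}. There exist $T>0$ and a regular solution $\Phi$ on $[0,T]$ such that $\Phi(0)=\Phi_0$ and
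\begin{equation}\label{eq:close}
|\Phi_j(t,x)-A_j(t,x)|\le\tfrac12|A_j(t,x)|\qquad\text{on }(0,T]\times\R^N,\quad j=1,2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $Q(w)=g(A+w)-g(A)-Gw$. The function $\Phi=A+w$ solves \eqref{eq:sys} if
\begin{equation}\label{eq:fix}
w=-\mathcal S\big(\cE(A)+Q(w)\big).
\end{equation}
We solve this equation in the set
$$\mathcal B=\big\{w\in C((0,T];L^2_{\rm rad}):\ \|w(t)\|_{2+\theta,t}+\|\jx^2w(t)\|_2\le t^\gamma\big\}.$$
It is complete for the distance $\sup_tt^{-\gamma}\|w-\tilde w\|_2$.

\emph{Step 1: a pointwise bound.} Let $w\in\mathcal B$ and $\zeta=(w_1/A_1,w_2/A_2)$. For $\rho=|x|\ge R/2$, radial symmetry gives
$$\rho^{N+1}|w(\rho)|^2\le2\int_\rho^\infty|w||\partial_sw|s^{N+1}\dd s\lesssim\|\jx^2w\|_2\|\nabla w\|_2\lesssim t^{2\gamma-1/2}.$$
In this region $|A_j|\gtrsim t^{\alpha/2}\jx^{-(N+1)/2}$. For $|x|\le R/2$ we have $|A_j|\approx1$. Since $2+\theta>N/2$, Sobolev's inequality gives there $|w|\lesssim t^{-N/4}\|w\|_{2+\theta,t}\le t^{\gamma-1}$. Altogether,
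\begin{equation}\label{eq:zeta}
\|\zeta(t)\|_\infty\lesssim t^{\gamma-\sigma}.
\end{equation}
We take $T$ so small that $\|\zeta\|_\infty\le\frac12$.

\emph{Step 2: the nonlinear term.} Each component of $Q(w)$ is a sum of two terms of the form $c\,\mathfrak q(\zeta)$. Here $c$ is one of the four terms of $g(A)$. The function $\mathfrak q$ is smooth for $|\zeta|\le\frac12$, vanishes to second order at $0$, and depends only on those $\zeta_l$ for which $A_l$ occurs in $c$. For each such $l$, Lemma \ref{lem:A}-(ii) gives
$$|D^kc|\lesssim t^{-k/2}H^{-2}|A_l|,\qquad k\le2 .$$
It follows that, for $w,\tilde w\in\mathcal B$,
\begin{equation}\label{eq:Qlip}
|Q(w)-Q(\tilde w)|\lesssim t^{\gamma-\sigma}H^{-2}|w-\tilde w|\le t^{\gamma-\sigma-1}|w-\tilde w| .
\end{equation}
Writing $b_l=|A_l|$, we also obtain
$$tH^2|\Delta Q(w)|\lesssim\sum_{l=1}^2\Big(\|\zeta\|_\infty\sum_{k\le2}t^{k/2}b_l|D^k\zeta_l|+t\,b_l|\nabla\zeta_l|^2\Big).$$
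By Lemma \ref{lem:A}-(ii), $t^{k/2}\|b_lD^k\zeta_l\|_2\lesssim\|w\|_{2,t}$ for $k\le2$. For the last term we integrate by parts:
$$\int b_l^2|\nabla\zeta_l|^4\lesssim\|\zeta\|_\infty\int b_l|\nabla\zeta_l|^2\big(b_l|D^2\zeta_l|+|\nabla b_l||\nabla\zeta_l|\big).$$
This is justified by first multiplying $b_l$ by a cut-off function. Hence $t\|b_l|\nabla\zeta_l|^2\|_2\lesssim\|\zeta\|_\infty\|w\|_{2,t}$. Using \eqref{eq:zeta}, and \eqref{eq:Qlip} with $\tilde w=0$, we arrive at
\begin{equation}\label{eq:Qreg}
\|H^2Q(w)\|_2+t\|H^2\Delta Q(w)\|_2+t\|\jx^2Q(w)\|_2\lesssim t^{\gamma-\sigma}\,t^\gamma .
\end{equation}

\emph{Step 3: conclusion.} We apply Lemma \ref{lem:reg} with $F_1=\cE(A)$ and $F_2=Q(w)$. By Lemma \ref{lem:A}-(iv) and \eqref{eq:Qreg}, the right side of \eqref{eq:fix} is bounded, in the norms defining $\mathcal B$, by
$$C\big(T^{\sigma+\delta-\gamma}+T^{\gamma-\sigma}\big)t^\gamma .$$
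For small $T=t_{k_0}$ it thus maps $\mathcal B$ into itself. By Lemma \ref{lem:L2} and \eqref{eq:Qlip} it is a contraction. Let $w$ be the fixed point and $\Phi=A+w$. Then \eqref{eq:close} holds.

By interpolation $w\in C((0,T];H^2)$, and $\|w\|_{H^2}\lesssim t^{\gamma-1}\to0$ as $t\to0$. So Lemma \ref{lem:A}-(iii) shows that $\Phi\in C([0,T];H^2)$ with $\Phi(0)=\Phi_0$. Since $|\Phi|\lesssim\jx^{-(N+1)/2}$, dominated convergence gives $g(\Phi)\in C([0,T];L^2)$. Hence $\Phi\in C^1([0,T];L^2)$. This regularity allows us to compute, with the real scalar product of $L^2$,
\begin{gather*}
\frac{\mathrm d}{\mathrm dt}\|\Phi_j\|_2^2=2\langle i\Delta\Phi_j+ig_j(\Phi),\Phi_j\rangle=0,\\
\frac{\mathrm d}{\mathrm dt}J[\Phi]=-\langle\Delta\Phi+g(\Phi),\partial_t\Phi\rangle=\langle i\partial_t\Phi,\partial_t\Phi\rangle=0 .
\end{gather*}
Thus $\Phi$ is a regular solution.
\end{proof}

\begin{lemma}\label{lem:dense}
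The admissible elements of $S_a\times S_b$ are dense, for the $H^1$ norm, among the radial elements of $S_a\times S_b$.
\end{lemma}

\begin{proof}
It suffices to approximate a smooth radial pair $(u,v)\in S_a\times S_b$ supported in a ball $B_{\rho_0}$. Let $R=\rho_0+2$. Let $e$ be a smooth positive radial function, equal to $1$ on $B_{R+2}$ and to $|x|^{-(N+1)/2}$ for large $|x|$. The ranges of $u$ and $v$ are smooth curves, so they have measure zero in $\C$. Hence there are arbitrarily small $\eta\in\C$ such that $u+\eta e$ and $v+\eta e$ have no zeros.

On $\{|\xi|<1\}$ both functions equal $\eta$. Take $v_*=\eta$, so that $c_*$ is a constant times a positive power of $|\eta|$. On this shell we replace the first function by
$$\exp\Big(\chi_0(4\xi)\big[\log(c_*L\sgn\xi)+2\nu\log|\xi|\big]+\big(1-\chi_0(4\xi)\big)\log\eta\Big),$$
with principal logarithms and with $\chi_0$ as in Section \ref{sec:approx}, $0\le\chi_0\le1$. The resulting pair is admissible, and it tends to $(u,v)$ in $H^1$ as $\eta\to0$.

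Finally we multiply its components by $1+s_j\chi$. Here $\chi$ is a radial cut-off function equal to $1$ on $B_{\rho_0}$ and supported in $B_{\rho_0+1}$, and the real numbers $s_j\to0$ are chosen to restore the masses $a$ and $b$. This preserves (D1)--(D3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\mathcal N$ be the set of admissible elements of $S_a\times S_b$. It is dense by Lemma \ref{lem:dense}. Given $\Phi_0\in\mathcal N$, Theorem \ref{th:exist} provides regular solutions $\Phi^\pm$ on a common interval $[0,T]$, associated with the profiles $U^\pm$. For $x\in\Sigma$ and $0<t\le T$, Lemma \ref{lem:A}-(i) and \eqref{eq:close} give
$$\big|\Phi_1^\pm(t,x)\mp c_*t^\nu U^+(0)\big|\le\tfrac12c_*t^{\alpha/2}|U^+(0)| .$$
The functions $\Phi^\pm(t)$ are continuous and $U^+(0)\ne0$, so (i) follows.

By \eqref{eq:close} and Lemma \ref{lem:A}-(ii), the functions $V_j$ of Lemma \ref{lem:uniq} associated with $\Phi^\pm$ satisfy $\|V_j(t)\|_\infty\lesssim1/t$. That lemma therefore applies on $[\tau,\tau']$ for every $\tau>0$, and this is (ii).
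\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:iff} and \ref{cor:sel}]
If $r_1,r_2\ge2$, the hypothesis of Lemma \ref{lem:uniq} is empty, and uniqueness holds. Otherwise it fails by Theorem \ref{th:main}. This proves Corollary \ref{cor:iff}.

For Corollary \ref{cor:sel}, observe that the data $\Phi^\pm(\tau)$ belong to $S_a\times S_b$ and tend to $\Phi_0$ in $H^2$ as $\tau\to0$. By Theorem \ref{th:main}-(ii), the map must assign to them the solutions $\Phi^\pm(\tau+\cdot)$. These converge in $C([0,T'];L^2)$ to the two different limits $\Phi^+$ and $\Phi^-$.
\end{proof}

\begin{remark}\rm
For the solutions $\Phi^\pm$ we have in fact $\|V_1(t)\|_\infty\approx1/t$. So the space $L^1(0,T;L^\infty)$ in Lemma \ref{lem:uniq} cannot be replaced by $L^{1,\infty}(0,T;L^\infty)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AA} N. Akhmediev and A. Ankiewicz, Partially coherent solitons on a finite background, \emph{Phys. Rev. Lett.} 82 (1999), 2661--2664.

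\bibitem{ABC} D. Albritton, E. Bru\'e and M. Colombo, Non-uniqueness of Leray solutions of the forced Navier--Stokes equations, \emph{Ann. of Math.} 196 (2022), 415--455.

\bibitem{BJS} T. Bartsch, L. Jeanjean and N. Soave, Normalized solutions for a system of coupled cubic Schr\"odinger equations on $\R^3$, \emph{J. Math. Pures Appl.} 106 (2016), 583--614.

\bibitem{BZZ} T. Bartsch, X. Zhong and W. Zou, Normalized solutions for a coupled Schr\"odinger system, \emph{Math. Ann.} 380 (2021), 1713--1740.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CH} T. Cazenave and A. Haraux, \'Equations d'\'evolution avec non lin\'earit\'e logarithmique, \emph{Ann. Fac. Sci. Toulouse Math.} 2 (1980), 21--51.

\bibitem{CN} T. Cazenave and I. Naumkin, Local existence, global existence, and scattering for the nonlinear Schr\"odinger equation, \emph{Commun. Contemp. Math.} 19 (2017), 1650038.

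\bibitem{Christ} M. Christ, Nonuniqueness of weak solutions of the nonlinear Schr\"odinger equation, arXiv:math/0503366.

\bibitem{CS} P. Constantin and J.-C. Saut, Local smoothing properties of dispersive equations, \emph{J. Amer. Math. Soc.} 1 (1988), 413--439.

\bibitem{Esry} B. D. Esry, C. H. Greene, J. P. Burke and J. L. Bohn, Hartree--Fock theory for double condensates, \emph{Phys. Rev. Lett.} 78 (1997), 3594--3597.

\bibitem{FW} H. Fujita and S. Watanabe, On the uniqueness and non-uniqueness of solutions of initial value problems for some quasi-linear parabolic equations, \emph{Comm. Pure Appl. Math.} 21 (1968), 631--652.

\bibitem{GJ16} T. Gou and L. Jeanjean, Existence and orbital stability of standing waves for nonlinear Schr\"odinger systems, \emph{Nonlinear Anal.} 144 (2016), 10--22.

\bibitem{GJ18} T. Gou and L. Jeanjean, Multiple positive normalized solutions for nonlinear Schr\"odinger systems, \emph{Nonlinearity} 31 (2018), 2319--2345.

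\bibitem{HW} A. Haraux and F. B. Weissler, Non-uniqueness for a semilinear initial value problem, \emph{Indiana Univ. Math. J.} 31 (1982), 167--189.

\bibitem{JZZ} L. Jeanjean, J. Zhang and X. Zhong, Normalized ground states for a coupled Schr\"odinger system: mass super-critical case, \emph{NoDEA Nonlinear Differential Equations Appl.} 31 (2024), 85.

\bibitem{JS} H. Jia and V. \v Sver\'ak, Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?, \emph{J. Funct. Anal.} 268 (2015), 3734--3766.

\bibitem{Kato} T. Kato, On nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 46 (1987), 113--129.

\bibitem{NTDS} N. V. Nguyen, R. Tian, B. Deconinck and N. Sheils, Global existence for a coupled system of Schr\"odinger equations with power-type nonlinearities, \emph{J. Math. Phys.} 54 (2013), 011503.

\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge Univ. Press, 2010.

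\end{thebibliography}

\end{document}
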